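\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exa}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{con}[lemma]{Conjecture}

\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\hy}{\mathbb{H}}

\begin{document}
\setlength{\baselineskip}{15pt}

\title[Negative curves on rational scrolls]{On negative curves on rational scrolls blown up at nine points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $(-1)$-curves conjecture for nine very general points of $\f_0$ or $\f_1$ is equivalent to the nefness of one explicit sequence of divisors, and even to an asymptotic estimate for the corresponding Seshadri constants.
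\end{abstract}
\maketitle

\section{Introduction}

Choose nine very general points on one of the scrolls $\f_0$, $\f_1$ and blow them up. The resulting surface $S$ is also the blow up of $\p^2$ at ten very general points $p_1,\dots,p_{10}$. Let $K$ be its canonical class. We call an integral curve $C\subset S$ \emph{exotic} if $C^2<0$ and $C$ is not a $(-1)$-curve. The conjectures on special linear systems predict that no such curve exists, and $S$ is the first surface of this kind for which the prediction is open. It amounts to the vanishing of
\[
c(S)=\sup_{C\ \text{exotic}}\ \frac{-C^2}{2\bigl((K\cdot C)^2+C^2\bigr)},
\]
where the supremum of the empty set is $0$. The denominators are positive by Lemma \ref{exotic}.

Let $X$ be the blow up of $\p^2$ at $p_1,\dots,p_9$, and let $A$ be a real class on $X$ with
\[
-K_X\cdot A=1,\qquad A^2=(1+k)^2,\qquad k>0 .
\]
Then $A$ is nef, and we will see that its Seshadri constant $\varepsilon(A)$ at $p_{10}$ satisfies
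\begin{equation}\label{intro1}
0\leq \sqrt{A^2}-\varepsilon(A)\leq \tfrac12k^2 .
\end{equation}
Our purpose is to show that the whole problem is contained in the second order term of this estimate. We write down a sequence of rational classes $A_j$, with $k_j=2/j^2$, such that
\begin{equation}\label{intro2}
\limsup_{j\to\infty}\ \frac{\sqrt{A_j^2}-\varepsilon(A_j)}{k_j^2}=c(S).
\end{equation}
So the conjecture, which asserts the nefness of a nine dimensional family of rays, follows if $O(k^2)$ can be improved to $o(k^2)$ along this one sequence. It also follows if the nef cone is round, on the side where $K$ is positive, near a single isotropic ray of $K^\perp$. We have not been able to prove either statement, and the conjecture itself remains open.

The sections are arranged in the following way.
In section 2 we fix the notation, state the conjecture and recall what is known.
In section 3 we express Seshadri constants on $X$ in terms of exotic curves and obtain (\ref{intro1}).
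In section 4 we use Ratner's theorem to show that certain unipotent orbits are dense modulo Cremona transformations.
In section 5 we prove (\ref{intro2}) and draw some consequences, one of them for any number of points.

\section{Preliminaries}

We work over $\co$. Let $H,E_1,\dots,E_{10}$ be the usual basis of $\pic(S)$ and put
\[
D=3H-E_1-\dots-E_9,\qquad D'=D+E_9-E_{10},
\]
\[
\alpha_i=E_i-E_{i+1}\quad(1\leq i\leq 7),\qquad \alpha_8=H-E_1-E_2-E_3 .
\]
Then $K=E_{10}-D$ and $K^2=-1$. The classes $D$ and $D'$ are those of two integral cubics. They have square $0$, so they are nef, and $D\cdot D'=1$. The lattice $\Lambda=K^\perp$ has signature $(1,9)$ and basis $D,D',\alpha_1,\dots,\alpha_8$.

The real span $V$ of the $\alpha_i$ is negative definite and orthogonal to $D$ and $D'$. On $V$ we use the scalar product $\langle z,z'\rangle=-z\cdot z'$ and its norm $|z|$. The \emph{positive cone} is the set of real classes $L$ with $L^2\geq0$ and $L\cdot H\geq 0$. Any two of its elements have non-negative product.

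The Segre--Harbourne--Gimigliano--Hirschowitz conjecture was extended to the surfaces $\f_n$ by Laface \cite{la}, who proved it for homogeneous systems of multiplicity at most $3$. Dumnicki \cite{du} reached multiplicity $8$, and Jacob and Sebastian \cite{js} treated up to $n+5$ points. For $n=0,1$ the conjecture is equivalent to the plane one. On $S$ it implies the following.

\begin{con}[$(-1)$-curves conjecture]\label{conj}
There are no exotic curves on $S$.
\end{con}

The shape which this gives to the Mori cone is studied in \cite{df2} and \cite{chmr}. Nagata's conjecture, proved by OpenAI \cite{oa} (see also \cite{te}), gives the nefness of one of the predicted rays, that of $\sqrt{10}H-\sum E_i$. Another one is due to Laface and Ugaglia \cite{lu}. We will not use these results.

Let $W$ be the group generated by the reflections in $\alpha_8$ and in $E_i-E_{i+1}$, $1\leq i\leq 9$. It fixes $K$. We need the following known facts.

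\begin{propo}\label{known}\
\begin{itemize}
\item[(i)] $W$ permutes the classes of the integral curves of $S$. The same is true after blowing up more very general points.
\item[(ii)] $W$ is the group of all isometries of $\Lambda$ which preserve the positive cone. It is transitive on the primitive isotropic vectors of $\Lambda$ in this cone, and it is a lattice in $\mathrm{O}(\Lambda_\re)$.
\item[(iii)] A rational curve of negative self-intersection on $S$ is a $(-1)$-curve.
\item[(iv)] $h^0(jD)=1$ for all $j\geq0$.
\end{itemize}
\end{propo}

\begin{proof}
For (i) see \cite{na}, for (ii) see \cite[Chapter II]{cd}, and for (iii) see \cite{df1}. Part (iv) holds because the normal bundle of the cubic $D$ is not torsion.
\end{proof}

\begin{lemma}\label{exotic}
Let $C$ be exotic, and put $n=-C^2$, $\kappa=K\cdot C$, $w=D\cdot C$. Then $n\leq\kappa$, $\kappa\geq2$ and $w>0$. In particular $0\leq c(S)\leq 1/2$, and $c(S)=0$ if and only if Conjecture \ref{conj} holds.
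\end{lemma}

\begin{proof}
By \ref{known}(iii) the arithmetic genus of $C$ is positive, so adjunction gives $\kappa\geq n\geq1$. The class $P=C+\kappa K$ belongs to $\Lambda$ and satisfies
\[
P^2=\kappa^2-n\geq0,\qquad P\cdot(D+D')=C\cdot(D+D')\geq0 .
\]
Since $(D+D')^2>0$, it lies in the positive cone.

If $\kappa=1$ then $P^2=0$, and by \ref{known}(i),(ii) we may assume that $P=jD$ with $j\geq0$. Then $C=(j+1)D-E_{10}$, which is not effective by \ref{known}(iv). Hence $\kappa\geq2$ and $P^2>0$, so $w=D\cdot P>0$. Finally $0<n/(\kappa^2-n)\leq1/(\kappa-1)\leq1$.
\end{proof}

\section{Exotic Curves and Seshadri Constants}

For $z\in V$ and $k>0$ define
\[
L(z,k)=D'+z+\frac{|z|^2+k^2}{2}\,D-kK .
\]
We have $D\cdot L(z,k)=1$, $K\cdot L(z,k)=k$ and
\begin{equation}\label{dist}
L(z,k)\cdot L(z',k')=\frac{|z-z'|^2+(k-k')^2}{2}.
\end{equation}
In particular $L(z,k)$ has square zero and lies in the positive cone. It can be written as $L(z,k)=A(z,k)-(1+k)E_{10}$, where
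\[
A(z,k)=E_9+z+\Bigl(1+k+\frac{|z|^2+k^2}{2}\Bigr)D .
\]
The $A(z,k)$ are exactly the real classes on $X$ with $-K_X\cdot A=1$ and $A^2=(1+k)^2$. We put
\[
\varepsilon(A)=\sup\{m:\ A-mE_{10}\text{ is nef}\},\qquad
\delta(z,k)=1+k-\varepsilon(A(z,k)).
\]

Let $\hy=\{x\in\Lambda_\re:\ x^2=1,\ x\cdot D>0\}$ be the hyperbolic space of $\Lambda$. The equation
\[
L(z,k)=k\,\bigl(x(z,k)-K\bigr)
\]
defines a point $x(z,k)\in\hy$. The map $(z,k)\mapsto x(z,k)$ is the usual isometry onto $\hy$ from the upper half space with metric $(|dz|^2+dk^2)/k^2$.

\begin{lemma}\label{nonexotic}
If an integral curve $C$ is not exotic, then $L(z,k)\cdot C\geq0$.
\end{lemma}

\begin{proof}
If $C^2\geq0$, both classes are in the positive cone. If $C$ is a $(-1)$-curve, then $C-K$ is an isotropic vector of $\Lambda$ of positive degree. Hence $(x-K)\cdot C=x\cdot(C-K)+1>0$ for all $x\in\hy$.
\end{proof}

Now let $C$ be exotic, with $n,\kappa,w$ as in Lemma \ref{exotic}, and put
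\[
a=n/\kappa^2\in(0,1),\qquad k_C=\kappa/w .
\]
Let $z_C$ be the component of $C/w$ in $V$. The class $C/w-L(z_C,k_C)$ is orthogonal to $V$, $K$ and $D$, so it is a multiple of $D$. Computing $C^2$ we find the coefficient:
\[
C=w\Bigl(L(z_C,k_C)-\frac{a\,k_C^2}{2}\,D\Bigr).
\]
By (\ref{dist}) and the relation $E_{10}=D+K$, we obtain
\begin{equation}\label{ball}
\begin{aligned}
-L(z,k)\cdot C&=\frac w2\Bigl(a\,k_C^2-|z-z_C|^2-(k-k_C)^2\Bigr),\\
E_{10}\cdot C&=w+\kappa=w(1+k_C).
\end{aligned}
\end{equation}

\begin{propo}\label{defect}
The class $A(z,k)$ is nef, and
\[
\delta(z,k)=\max\Bigl\{0,\ \sup_{C\ \mathrm{exotic}}\frac{-L(z,k)\cdot C}{E_{10}\cdot C}\Bigr\}\ \leq\ c(S)\,k^2 .
\]
\end{propo}

\begin{proof}
Call $q_C$ the quotient in the statement. By (\ref{ball}) and $a<1$ we have $q_C<k\,k_C/(1+k_C)<k$.

For $m>1+k$ the class $A(z,k)-mE_{10}$ has negative square, so it is not nef. For $0\leq m\leq1+k$ write it as $L(z,k)+(1+k-m)E_{10}$. Its product with $E_{10}$ is $m$, and its product with any other non-exotic curve is non-negative by Lemma \ref{nonexotic}. So it is nef if and only if $1+k-m\geq q_C$ for every exotic $C$. This proves the nefness of $A(z,k)$ and the equality.

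For the inequality, observe that
\[
a\,k_C^2-(k-k_C)^2=\frac{a\,k^2}{1-a}-(1-a)\Bigl(k_C-\frac{k}{1-a}\Bigr)^2 .
\]
Therefore
\[
q_C\leq\frac{a}{2(1-a)}\,k^2=\frac{n}{2(\kappa^2-n)}\,k^2\leq c(S)\,k^2 .\qedhere
\]
\end{proof}

\section{Dense Orbits}

Let $G$ be the identity component of $\mathrm{SO}(\Lambda_\re)$. Then $\Gamma=W\cap G$ is a lattice in $G$. The idea of applying Ratner's theorem to a packing problem comes from the work of Entov and Verbitsky \cite{ev} on tori and hyperk\"ahler manifolds. There a single K\"ahler class may have a dense orbit. Here every orbit of $W$ in $\hy$ is discrete, and we use instead a sequence of classes which tends to the boundary.

\begin{defi}
A vector $z_0=\sum\zeta_i\alpha_i\in V$ is \emph{generic} if the ten numbers $1,\zeta_1,\dots,\zeta_8,|z_0|^2$ are linearly independent over $\overline\q$.
\end{defi}

Generic vectors are dense in $V$, since they form the complement of countably many spheres and hyperplanes. Fix a generic $z_0$ and a vector $e\in V$ with $|e|=1$, and put
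\[
u=D'+z_0+\frac{|z_0|^2}{2}D,\qquad v=e+\langle z_0,e\rangle D .
\]
Then $u^2=u\cdot v=v\cdot D=0$, $u\cdot D=1$ and $v^2=-1$. Define $U_s\in G$ as the identity on $\langle u,v,D\rangle^\perp$ and by
\[
U_s(u)=u,\qquad U_s(v)=v+2su,\qquad U_s(D)=D+2sv+2s^2u .
\]
This is a unipotent one-parameter group. Its infinitesimal generator $N$ satisfies
\begin{equation}\label{nsquare}
N^2(y)=4(u\cdot y)\,u .
\end{equation}

We use the following four results.
\begin{itemize}
\item[(R)] (Ratner \cite{ra}) There is a closed connected subgroup $R\subset G$ containing the $U_s$, such that $\Gamma\cap R$ is a lattice in $R$ and the trajectory $\Gamma U_s$, $s\geq0$, is equidistributed for the $R$-invariant probability measure on $\Gamma\backslash\Gamma R$.
\item[(B)] (Borel density, \cite[\S4.7]{mo}) The Zariski closure of a lattice of a closed subgroup $R\subset\mathrm{SL}_n(\re)$ contains all the unipotent elements of $R$.
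\item[(O)] (Di Scala and Olmos \cite{do}) A connected Lie subgroup of $G$ which acts irreducibly on $\Lambda_\re$ is equal to $G$.
\item[(M)] (Moore \cite{moo}) An element of $G$ which generates an unbounded subgroup acts ergodically on $\Gamma\backslash G$, with respect to the invariant probability measure $\mu$.
\end{itemize}

\begin{propo}\label{dense}
For each $b>0$, the sequence $\Gamma U_{bj}$, $j=1,2,\dots$, is equidistributed in $\Gamma\backslash G$ with respect to $\mu$.
\end{propo}

\begin{proof}
{\em Step I}. We prove that $R=G$. Let $M\subset\mathrm{SO}(\Lambda_\co)$ be the Zariski closure of $\Gamma\cap R$. It is defined over $\q$, and by (B) its Lie algebra $\mathfrak m$ contains $N$. So $\mathfrak m$ contains the conjugate $N^\sigma$ for each $\sigma\in\operatorname{Aut}(\co/\overline\q)$.

Let $Z\subset\Lambda_\co$ be the Zariski closure of the set of the conjugates $u^\sigma$. It is stable under all $\sigma$, hence it is defined over $\overline\q$, and so are its irreducible components. A component through $u$ therefore contains every $u^\sigma$, which shows that $Z$ is irreducible. The linear span of $Z$ is defined over $\overline\q$ and contains $u$. Since $z_0$ is generic, this span is $\Lambda_\co$.

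Let $T\subset\Lambda_\co$ be an $\mathfrak m$-invariant subspace. By (\ref{nsquare}), each $u^\sigma$ lies in $T$ or in $T^\perp$. Hence $Z\subset T$ or $Z\subset T^\perp$, and $T$ is $\Lambda_\co$ or $0$. It follows that the identity component of $M(\re)$ acts irreducibly on $\Lambda_\re$, and by (O) it is $G$.

The Lie algebra of $R$ is normalized by $\Gamma\cap R$, hence by $G$. It is then a non-zero ideal of the simple algebra $\mathfrak{so}(1,9)$, so $R=G$.

{\em Step II}. Let $\nu$ be a weak limit of a subsequence of the uniform probability measures on $\Gamma U_b,\dots,\Gamma U_{bJ}$, as $J\to\infty$. It is $U_b$-invariant, and by (R) and Step I we have
\[
\frac1b\int_0^b\nu U_s\,ds=\mu .
\]
In particular $\nu$ has mass $1$. The measures $\nu U_s$ are all $U_b$-invariant, and $\mu$ is ergodic for $U_b$ by (M). So $\nu U_s=\mu$ for almost every $s$, which gives $\nu=\mu$.
\end{proof}

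\section{The Main Theorem}

\begin{defi}
A \emph{test sequence} is a sequence $(z_j,k_j)$ of the form
\[
z_j=z_0+t_je+o(t_j^2),\qquad k_j=t_j^2,\qquad t_j=\frac1{bj},
\]
with $z_0$ generic, $|e|=1$ and $b>0$. We write $L_j$, $A_j$, $x_j$, $\delta_j$ for the values of $L$, $A$, $x$, $\delta$ at $(z_j,k_j)$.
\end{defi}

\begin{exa}
The vector $z_0=\sum_{i=1}^8\pi^i\alpha_i$ is generic, because $\pi$ is transcendental and $|z_0|^2$ is an integral polynomial of degree $16$ in $\pi$. With $e=\alpha_1/\sqrt2$ and $b=1/\sqrt2$ we obtain the test sequence
\[
z_j=\frac{\alpha_1}{j}+\frac1{j^3}\sum_{i=1}^8\lfloor j^3\pi^i\rfloor\,\alpha_i,\qquad k_j=\frac2{j^2}.
\]
Here each $L_j$ is a rational class of square zero.
\end{exa}

\begin{teo}\label{main}
For every test sequence,
\[
\limsup_{j\to\infty}\ \frac{\sqrt{A_j^2}-\varepsilon(A_j)}{k_j^2}=c(S).
\]
More precisely, for each $c'<c(S)$ the set of $j$ with $\delta_j>c'k_j^2$ has positive lower density. Hence the following are equivalent:
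\begin{itemize}
\item[(a)] every integral curve of negative self-intersection on $S$ is a $(-1)$-curve;
\item[(b)] $L_j$ is nef for all sufficiently large $j$;
\item[(c)] $\varepsilon(A_j)=\sqrt{A_j^2}-o(k_j^2)$ as $j\to\infty$ in some set of upper density $1$.
\end{itemize}
\end{teo}

\begin{proof}
By Proposition \ref{defect} we have $0\leq\delta_j\leq c(S)k_j^2$, and this settles the first two assertions if $c(S)=0$. Otherwise take $0\leq c'<c(S)$ and an exotic curve $C$ such that, in the notation of section 3,
\[
\frac{a}{2(1-a)}>c' .
\]
Let $\mathcal T$ be the set of pairs $(x,f)$ with $x\in\hy$, $f\in\Lambda_\re$, $f^2=0$ and $x\cdot f=1$. This is the unit tangent bundle of $\hy$, so $G$ acts transitively on it. It contains $(x(z,k),kD)$ for all $(z,k)$.

{\em Step I}. We compare the test sequence with an orbit of $U_s$. For $t>0$ and $s=1/t$, the definitions give
\[
x(z_0+te,t^2)=s^2u+sv+\frac{1+t^2}{2}D=\frac12U_s(D)+\frac{t^2}{2}D,
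\]
\[
U_{-s}(t^2D)=2u-2tv+t^2D .
\]
The hyperbolic distance between $x_j$ and $x(z_0+t_je,t_j^2)$ is at most $|z_j-z_0-t_je|/t_j^2$, which tends to zero. Therefore
\begin{equation}\label{limit}
U_{-bj}(x_j,\,k_jD)\longrightarrow\tau_0:=\Bigl(u+\frac12D,\ 2u\Bigr)\in\mathcal T .
\end{equation}

{\em Step II}. We find an open subset of $\mathcal T$ on which $C$ gives a large defect. The projection of $C$ to $\Lambda$ is in the interior of the positive cone, so $f\cdot C>0$ for all $(x,f)\in\mathcal T$. Hence the function
\[
\Phi(x,f,k)=\frac{\kappa-x\cdot C}{f\cdot C+k\kappa}
\]
is continuous on $\mathcal T\times[0,\infty)$. Put $k_*=(1-a)k_C$ and $\tau_*=(x(z_C,k_*),k_*D)$. By (\ref{ball}),
\[
\Phi(\tau_*,0)=\frac{-L(z_C,k_*)\cdot C}{k_*^2\,w}
=\frac{(a-a^2)k_C^2}{2(1-a)^2k_C^2}=\frac{a}{2(1-a)}>c' .
\]
Choose $g_*\in G$ with $g_*\tau_0=\tau_*$. By continuity and (\ref{limit}), there is an open neighbourhood $\mathcal O$ of $g_*$ such that
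\begin{equation}\label{open}
\Phi\bigl(gU_{-bj}(x_j,k_jD),\,k_j\bigr)>c'
\end{equation}
for all $g\in\mathcal O$ and all $j$ beyond a bound independent of $g$.

{\em Step III}. By Proposition \ref{dense}, for $j$ in a set of positive lower density there is $\gamma_j\in\Gamma$ with $\gamma_jU_{bj}\in\mathcal O$. By \ref{known}(i), $C_j=\gamma_j^{-1}C$ is the class of an exotic curve, and $K\cdot C_j=\kappa$. We have
\[
-L_j\cdot C_j=k_j\bigl(\kappa-\gamma_j(x_j)\cdot C\bigr),\qquad
k_j\,(E_{10}\cdot C_j)=\gamma_j(k_jD)\cdot C+k_j\kappa .
\]
Applying Proposition \ref{defect}, and (\ref{open}) with $g=\gamma_jU_{bj}$, we obtain for all large $j$ in this set
\[
\frac{\delta_j}{k_j^2}\geq\frac{-L_j\cdot C_j}{k_j^2\,(E_{10}\cdot C_j)}
=\Phi\bigl(\gamma_j(x_j,k_jD),\,k_j\bigr)>c' .
\]
This proves the first two assertions.

Finally, (a) implies (b) by Lemma \ref{nonexotic}, and (b) implies (c) because it gives $\delta_j=0$. A set of upper density $1$ meets a set of positive lower density in infinitely many integers. So (c) implies $c(S)=0$, which is (a) by Lemma \ref{exotic}.
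\end{proof}

\begin{coro}
Let $u_0\in K^\perp$ be a non-zero real class of square zero in the positive cone. Suppose that every class $L$ near $u_0$ with $L^2=0$ and $K\cdot L>0$ is nef. Then Conjecture \ref{conj} holds.
\end{coro}

\begin{proof}
The rays of the classes $u=D'+z_0+\frac12|z_0|^2D$, with $z_0$ generic, are dense among the isotropic rays of $\Lambda_\re$ in the positive cone. Choose one close to the ray of $u_0$. For a corresponding test sequence we have $L_j\to u$, so (b) of Theorem \ref{main} holds.
\end{proof}

The estimate (c) may be checked on special surfaces, which are allowed to change with $j$.

\begin{coro}
Suppose that, for $j$ in a set of upper density $1$, there is a surface $S_j$, obtained from the plane by ten blow ups over some algebraically closed field, on which $L_j+\eta_jE_{10}$ is nef, with $\eta_j=o(k_j^2)$. Then Conjecture \ref{conj} holds.
\end{coro}

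\begin{proof}
Sequences of ten blow ups of the plane are parameterized by an irreducible scheme, smooth over $\z$. By semicontinuity, a class which is effective on $S$ is effective on every geometric fiber of the universal family, and in particular on $S_j$. Hence $L_j+\eta_jE_{10}$ is nef on $S$, and $\delta_j\leq\eta_j$.
\end{proof}

For more points, the same sequence replaces nine of the parameters of the problem. Let $S_r$ be the blow up of $S$ at $r-10$ more very general points. Let $Y$ be the real span of $K,E_{11},\dots,E_r$, where $K$ is still the canonical class of $S$. This is the orthogonal complement of $\Lambda$, and it is negative definite.

\begin{coro}
Fix a test sequence. The following are equivalent:
\begin{itemize}
\item[(a)] every integral curve of negative self-intersection on $S_r$ is a $(-1)$-curve;
\item[(b)] for each $\xi\in Y$ with $\xi^2=-1$ and all sufficiently large $j$, every integral curve having negative product with $x_j+\xi$ is a $(-1)$-curve.
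\end{itemize}
\end{coro}

\begin{proof}
The class $x_j+\xi$ is in the positive cone, so (a) implies (b).

Conversely, let $C=P+\lambda\xi$ be a negative curve which is not a $(-1)$-curve, with $P\in\Lambda_\re$, $\xi\in Y$, $\xi^2=-1$ and $\lambda\geq0$. Then $P^2<\lambda^2$. The infimum of $x\cdot P$ on $\hy$ is $\sqrt{P^2}$ if $P$ is in the positive cone, and $-\infty$ otherwise. So the open set of $x\in\hy$ with
\[
(x+\xi)\cdot C=x\cdot P-\lambda<0
\]
is not empty. By (\ref{limit}) and Proposition \ref{dense}, for infinitely many $j$ it contains a point $\gamma_jx_j$ with $\gamma_j\in\Gamma$. The element $\gamma_j$ fixes $Y$ pointwise, hence also the canonical class of $S_r$. So $\gamma_j^{-1}C$ is the class of an integral curve which is not a $(-1)$-curve and has negative product with $x_j+\xi$. This contradicts (b).
\end{proof}

\end{document}
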